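\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\For}{For}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\sS}{\mathsf S}

\title{Non-commutative minifolds of coindex at most three}
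\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loginov and Orlov classified the Euler matrices of three-dimensional
non-commutative minifolds up to mutation. We extend their classification to
every dimension $n$, for minifolds of index at least $n-2$; for $n=3$ this
condition is empty. In dimension four there are exactly three classes, of Euler
degrees $256,576,625$. Thus an even-dimensional non-commutative minifold need
not have the Euler form of a projective space. In dimension five there are at
most ten classes. Eight of them are realized, three by new minifolds built from
twisted K3 surfaces. For $n\ge6$ only the classes of projective spaces and
odd-dimensional quadrics occur.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We work over $\C$. Let $\D$ be the category of perfect complexes on a smooth
proper non-commutative scheme, let $S$ be its Serre functor, and put
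$T=S^{-1}[n]$. A full exceptional collection $(E_1,\dots,E_{n+1})$ extends to a
helix with $E_{i+n+1}=TE_i$. We call the collection \emph{geometric} if
$\RHom(E_i,E_j)$ is concentrated in degree zero for all $i\le j$. Following
\cite{LO1}, we call $\D$ an \emph{$n$-dimensional non-commutative minifold} if
it has such a collection and $T$ acts on $K_0(\D)\otimes\Q$ by a single
unipotent Jordan block. Its \emph{Euler degree} $D$ is the greatest common
divisor of the values of $\chi(x,(T-1)^ny)$ on $K_0(\D)$. For $n=3$ this is the
invariant of \cite{LO1}, and for a Fano variety $X$ it is $(-K_X)^n$.

Loginov and Orlov \cite{LO1} proved that for $n=3$ the Euler matrices
$(\chi(E_i,E_j))$ of geometric collections fall into five mutation classes, with
$D=22,40,54,64,72$. The last class has only non-commutative realizations, see
also \cite{LO2}. We know of no corresponding result in higher dimensions. In the
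commutative case, the only four-dimensional Fano minifold is $\PP^4$
\cite[Theorem~1.1]{GKMS}, and every even-dimensional minifold is conjectured to
be a projective space. The known fivefolds are $\PP^5$, $Q^5$ and the Mukai
varieties $X_{12}^5,X_{16}^5,X_{18}^5$, see \cite[Section~2.3]{LO1} and
\cite[Section~6]{Ku}.

Fano manifolds of index at least $n-2$ are classified in all dimensions. We
treat the same range for non-commutative minifolds. For $m\ge1$, let $H=T^{1/m}$
be the unipotent $m$-th root of $T$ on $K_0(\D)\otimes\Q$. The \emph{index} of a
geometric collection is the largest $m$ such that $H$ preserves $K_0(\D)$ and
some mutation of the collection contains, in this order, objects with classes
\[
 e,\ He,\ \dots,\ H^{m-1}e .
\]
The model is the sequence $\cO,\dots,\cO(m-1)$ on a Fano variety of index $m$.
The index depends only on the mutation class of the Euler matrix. It is always
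at least $1$, so the theorem of Loginov and Orlov is the case $n=3$ of the
classification problem for index at least $n-2$. Our main result concerns all
the higher dimensions.

\begin{introtheorem}\label{thm:A}
Let $A$ be the Euler matrix of a geometric collection of index at least $n-2$ on
a non-commutative minifold of dimension $n\ge4$.

\textup{(i)} If $n\ge6$, then $A$ is in the mutation class of $\PP^n$, or $n$ is
odd and $A$ is in the class of the quadric $Q^n$.

\textup{(ii)} If $n=4$, then $A$ is in the class of $\PP^4$, which has $D=625$,
or in the class of one of the following matrices, which have $D=256$ and
$D=576$:
\[
A_{256}=\begin{pmatrix}1&6&12&12&58\\0&1&4&14&76\\0&0&1&12&68\\0&0&0&1&6\\0&0&0&0&1\end{pmatrix},
\qquad
A_{576}=\begin{pmatrix}1&4&18&22&42\\0&1&6&10&22\\0&0&1&6&18\\0&0&0&1&4\\0&0&0&0&1\end{pmatrix}.
\]

\textup{(iii)} If $n=5$, then $A$ is in the class of $Q^5$, or in the class of
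the upper triangular matrix with $A_{i+2,j+2}=A_{ij}$ whose first two rows are
\[
\begin{pmatrix}
1&a&Y_1+5&7a+b+8&7Y_1+14&27a+7b+48\\
0&1&b&Y_2+5&a+7b+8&7Y_2+14
\end{pmatrix},
\]
with parameters from the table
\[
\begin{array}{c|c|c|c}
D/3^5&(a,b)&(Y_1,Y_2)&\textnormal{minifold}\\ \hline
12&(10,16)&(6,150)&X_{12}^5\\
16&(6,14)&(8,72)&X_{16}^5\\
18&(7,7)&(9,36)&X_{18}^5\\
24&(4,16)&(12,48)&N_{24}\\
32&(6,6)&(16,16)&\PP^5\\
36&(4,10)&(18,18)&N_{36}\\
50&(3,18)&(25,25)&N_{50}\\ \hline
10&(3,23)&(20,45)&\textnormal{unknown}\\
10&(18,23)&(5,405)&\textnormal{unknown}
\end{array}
\]
\end{introtheorem}

\begin{introtheorem}\label{thm:B}
There are four-dimensional non-commutative minifolds $M_{256}$, $M_{576}$
realizing $A_{256}$, $A_{576}$, and five-dimensional ones $N_{24}$, $N_{36}$,
$N_{50}$ realizing the corresponding rows of the table. None of these five
classes is realized by a geometric collection on a commutative minifold.
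\end{introtheorem}

In particular, the non-commutative analogue of the conjecture on
even-dimensional minifolds fails already for Euler forms. For $n\ne5$, every
class in Theorem~\ref{thm:A} occurs. For $n=5$ we have not been able to realize
or to exclude the last two rows. We also do not treat smaller index, and we do
not know whether the number of classes in dimension four is finite without this
hypothesis. Even the lattice $K_0(\PP^4)$ has exceptional bases outside the
standard orbit \cite{Eli}.

To prove Theorem~\ref{thm:A}, we pass to the orthogonal complement of
$e,\dots,H^{m-1}e$. It has rank at most three, and its own operator $T$ has an
integral $m$-th root, a numerical form of the induced polarization of
\cite{KS}. Positivity restricts such roots severely, and what remains is a
Markov-type equation. The minifolds $N_{24},N_{36},N_{50}$ are graded
singularity categories, in the sense of \cite{Or}, of Koszul algebras attached
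to spherical bundles on twisted K3 surfaces. The sporadic Ap\'ery-like sequences
of \cite{AZ} suggested their existence, but are not used in the proofs. The two
fourfolds are quotients of categories with eight exceptional objects by finite
groups, twisted by a $2$-cocycle.

\section{Preliminaries}

\subsection{Geometric collections}

We use the conventions of \cite{LO1} for mutations, so that
$[L_EF]=\chi(E,F)[E]-[F]$ and $[R_FE]=\chi(E,F)[F]-[E]$. Serre duality gives
\begin{equation}\label{eq:serre}
 \chi(Tx,y)=(-1)^n\chi(y,x).
\end{equation}
Mutations and subcollections of geometric collections are geometric
\cite[Theorem~2.3, Proposition~2.6]{BP}. We need two further facts.

(G1) The three pairings $x,y,z$ above the diagonal in a geometric triple are at
least $3$, and the mutation invariant $\Delta=xyz-x^2-y^2-z^2+4$ is at least
$4$. Some mutation of the triple is \emph{reduced}: its pairings, in increasing
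order, satisfy $x\le y\le z\le xy/2$. For a reduced triple,
\begin{equation}\label{eq:reduced}
 \Delta\ge(x-2)(y^2-x-2)\ge(x-3)x^2+4,
\end{equation}
with equality throughout only if $x=y=z$. See the proof of
\cite[Proposition~3.3]{LO1}, which concerns triples only.

(G2) If $E$ belongs to a geometric collection on an $n$-dimensional minifold,
then the polynomial $\chi(E,T^pE)$ has degree $n$ and positive leading
coefficient \cite[Proposition~2.8]{LO1}.

\subsection{A criterion for Koszulity}

The next two statements are variants of arguments in \cite{BP}. Let $(F_i)$ be a
sequence of objects in a proper DG-enhanced triangulated category. Define $L_i$
by the triangle $L_iX\to\RHom(F_i,X)\otimes F_i\to X$, and put
\[
 K_{ij}=\RHom(F_i,L_{i+1}\cdots L_{j-1}F_j),\qquad i<j.
\]

\begin{lemma}\label{lem:bar}
Suppose that, for all $i<j$, the complex $\RHom(F_i,F_j)$ has no negative
cohomology and $K_{ij}$ has no positive cohomology. Then $\RHom(F_i,F_j)$ is
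concentrated in degree zero for $i<j$, and the connected $\Z$-algebra with these
components is Koszul.
\end{lemma}

\begin{proof}
The complex $K_{ij}$ is the total complex of the bar construction. Its terms are
\[
 \RHom(F_{i_p},F_j)\otimes\dots\otimes\RHom(F_i,F_{i_1})[p+i+1-j],
 \qquad i<i_1<\dots<i_p<j .
\]
By induction on $j-i$, the terms with $p\ge1$ have cohomology in degrees at most
$j-i-2$. The term with $p=0$ contributes $\Ext^q(F_i,F_j)$ in degree $q+j-i-1$.
For $q\ge1$ this contribution cannot cancel, so it vanishes. Therefore $K_{ij}$
is the bar complex of the $\Z$-algebra. It has cohomology only in the leftmost
term, which is the Koszul property.
\end{proof}

\begin{corollary}\label{cor:helix}
A full helix $(E_i)$ with $\Ext^{<0}(E_i,E_j)=0$ for all $i<j$ is geometric.
\end{corollary}

\begin{proof}
Let $n+1$ be the period. Then $K_{ij}=\C$ for $j-i=n+1$, and $K_{ij}=0$ for
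$j-i>n+1$. For $j-i\le n$ put
$F=L_i\cdots L_{j-1}E_j=R_{i-1}\cdots R_{j-n}E_{j-n-1}$, where $R_l$ is the
right mutation through $E_l$. Then
$K_{ij}=\RHom(E_i,R_iF)=\RHom(F,E_i)^\vee$. The defining triangles show, by
induction on $l$, that $\RHom(R_l\cdots R_{j-n}E_{j-n-1},E_k)$ has no negative
cohomology for $k>l$. So Lemma~\ref{lem:bar} applies.
\end{proof}

\subsection{Twisted quotients}

Let an elementary abelian $2$-group $G$ act on a $\C$-linear abelian category
$\mathcal A$. We regard classes in $H^2(G,\C^\times)$ as alternating forms on
$G$. An exceptional object $E$ with stabilizer $G_E$ has a class
$o(E)\in H^2(G_E,\C^\times)$, the obstruction to a linearization. The following
is a twisted version of a construction of Elagin \cite{El}.

\begin{lemma}\label{lem:twist}
Let $\D'\subset D^b(\mathcal A)$ be generated by an exceptional collection of
shifts of objects of $\mathcal A$. Suppose that the collection consists of $n+1$
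consecutive blocks, each a $G$-orbit of pairwise orthogonal objects, and put
$T=S_{\D'}^{-1}[n]$. Suppose also that, as $E$ runs through the collection,
\begin{enumerate}
\item[(a)] there are no negative $\Ext$ groups between the objects $T^pE$,
$p\in\Z$;
\item[(b)] the forms $\alpha|_{G_E}+o(E)$ are non-degenerate, for a fixed
$\alpha\in H^2(G,\C^\times)$.
\end{enumerate}
Let $\D$ be the category of $\alpha$-twisted equivariant complexes whose
underlying complex is in $\D'$. Then $\D$ has a geometric collection with one
object $\widehat E$ for each block. The forgetful map $K_0(\D)\to K_0(\D')$ is
injective, commutes with $T$, multiplies the Euler form by $|G|$, and sends
$[\widehat E]$ to $|G_E|^{1/2}$ times the sum of the block.
\end{lemma}

\begin{proof}
Induction $\Ind$ is left and right adjoint to the forgetful functor $\For$. The
derived endomorphism algebra of $\Ind E$ is the group algebra of $G_E$ twisted
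by $\alpha+o(E)$. By (b) it is a matrix algebra of size $r=|G_E|^{1/2}$. Hence
$\Ind E=\widehat E^{\oplus r}$ with $\widehat E$ exceptional, $\For\widehat E$
is the sum of $r$ copies of the block, and
$\RHom(\widehat E,X)^{\oplus r}=\RHom(E,\For X)$. This gives semiorthogonality
and the formula for the Euler form. Every $X$ is a summand of $\Ind\For X$, so
the collection is full, and $\D$ is smooth and proper. The two adjunctions show
that $\For$ commutes with Serre functors. The helix is geometric by (a) and
Corollary~\ref{cor:helix}.
\end{proof}

\section{Euler matrices of large index}

This section contains the proof of Theorem~\ref{thm:A}. Fix a geometric
collection of index $m\ge n-2$, where $n\ge4$, and put $K=K_0(\D)$. The operator
$H=T^{1/m}$ is an isometry, because $\chi(T^px,T^py)=\chi(x,y)$ is a polynomial
identity in $p$. By a \emph{basis} of $K$ we mean the sequence of classes of a
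mutation of the given collection.

\subsection{The residual lattice}

Mutating the other objects to the left, we obtain a basis
\[
 (f_1,\dots,f_c,e,He,\dots,H^{m-1}e),\qquad c=n+1-m\le3.
\]
Let $K'$ be the span of $f_1,\dots,f_c$, let $A'$ be its Euler matrix, and put
$T'=(-1)^{c-1}(A')^{-t}A'$. By \eqref{eq:serre},
\begin{equation}\label{eq:vanish}
 \chi(x,H^{-k}e)=0\qquad\text{for }x\in K',\ 1\le k\le m .
\end{equation}
The polynomial $P(k)=\chi(e,H^ke)$ vanishes at $-1,\dots,1-m$, and satisfies
$P(0)=1$ and $P(-m-k)=(-1)^nP(k)$. Consequently
\[
 \sum_{k\ge0}P(k)u^k=\frac{q(u)}{(1-u)^{n+1}},
\]
where $q\in\Z[u]$ is palindromic of degree $c$ and $q(0)=1$. By (G2), $q(1)>0$.

\begin{lemma}\label{lem:tau}
The formula $\tau x=\chi(e,Hx)e-Hx$ defines an isometry of $K'$ such that
$\tau^m=T'$ and $\det(1+u\tau|_{K'})=q(u)$.
\end{lemma}

\begin{proof}
Let $x,y\in K'$. Then $\chi(H^ie,\tau x)=0$ for $0\le i<m$, so $\tau x\in K'$.
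Since $\chi(Hx,e)=0$, we have $\chi(\tau x,\tau y)=-\chi(Hx,\tau y)=\chi(x,y)$.
By induction,
\begin{equation}\label{eq:congr}
 (-\tau)^ix\equiv H^ix\pmod{e,\dots,H^{i-1}e}.
\end{equation}
Hence $\chi(\tau^mx,y)=(-1)^m\chi(Tx,y)=(-1)^{c-1}\chi(y,x)$, that is,
$\tau^m=T'$. On all of $K$, the operator $\tau$ is a rank-one perturbation of
$-H$, so $\det(1+u\tau)=\det(1-uH)\sum_{k\ge0}P(k)u^k=q(u)$. The determinant on
$K'$ divides this polynomial and has the same degree and constant term.
\end{proof}

\begin{proposition}\label{prop:small}
If $c=0$, the Euler matrix is that of $\PP^n$. If $c=1$, then $n$ is odd and the
Euler matrix is that of $Q^n$. The case $c=2$ is impossible.
\end{proposition}

\begin{proof}
If $c=0$, then $q=1$, which determines the matrix.

Let $c=1$ and $f=f_1$. Then $q=1+u$ and $\tau f=f$, so $(1+H)f=he$ for an
integer $h$. By \eqref{eq:vanish}, $h=\chi(f,e)>0$. Define a polynomial $g$ of
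degree $n$ by $(1+u)g(u)=u+2^{-n-1}(1-u)^{n+1}$. Then $f=hg(H^{-1})e$, and
\eqref{eq:vanish} gives $1=\chi(f,f)=h^2g(0)=2^{-n-1}h^2$. Thus $n$ is odd and
the Euler matrix is uniquely determined. Kapranov's collection on $Q^n$ has this
form.

Let $c=2$, so that $m\ge3$, and put $a=\chi(f_1,f_2)\ge3$. Then
$T'=\begin{psmallmatrix}-1&-a\\a&a^2-1\end{psmallmatrix}$. Since $q(1)>0$, the
eigenvalues of $\tau$ are $\lambda^{\pm1}$ with $\lambda>1$, and
$a=\lambda^{m/2}+\lambda^{-m/2}$. By the Cayley--Hamilton theorem, the
off-diagonal entries of $\tau^m$ are divisible by the integer
$\lambda^{m-1}+\lambda^{m-3}+\dots+\lambda^{1-m}$. This integer exceeds $a$, a
contradiction.
\end{proof}

For $c=3$, write $q=(1+u)(1+tu+u^2)$.

\begin{proposition}\label{prop:three}
If $c=3$, then $m\in\{2,3\}$, and some mutation of $(f_1,f_2,f_3)$ ends with
$f,\tau f,\dots,\tau^{m-1}f$ for some $f$. If $m=2$, then $2(t+2)$ is a square.
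\end{proposition}

\begin{proof}
The eigenvalues of $\tau$ on $K'$ are $1,\lambda^{\pm1}$, where
$t=\lambda+\lambda^{-1}>-2$. The trace of $T'$ is $\Delta-1\ge3$, and $T'\ne1$.
So $T'$ has infinite order, $t\ge2$, and $\Delta=\lambda^m+\lambda^{-m}+2$. We
may assume that the triple is reduced, with pairings $x\le y\le z$. We use the
identities
\[
 T'\pm1=(A')^{-t}\bigl(A'\pm(A')^t\bigr).
\]
Let $l>1$ divide $m$. Put $\rho=\tau^{m/l}$, $\mu=\lambda^{m/l}$ and
$s=\mu+\mu^{-1}\ge2$, so that $\rho^l=T'$.

\emph{Suppose that $l$ is odd.} Put $v=\sum_{|i|<l/2}\mu^i\in\Z$. On the image
of $\rho-1$ we have $\rho^2-s\rho+1=0$, whence $T'-1=v\rho^{(l-1)/2}(\rho-1)$.
Thus $v$ divides $x$. As $v\ge s+1\ge3$, inequality \eqref{eq:reduced} gives
\[
 (s-2)v^2=\Delta-4\ge(x-3)x^2\ge(v-3)v^2\ge(s-2)v^2 .
\]
Equality holds everywhere. Hence $l=3$ and $x=y=z$.

\emph{Suppose that $l=2$.} Then $\Delta=s^2$. Modulo $s$, the operator $T'+1$
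equals $\rho^2-s\rho+1$. The image of the latter lies in $\ker(T'-1)$, which has
rank one. So $s$ divides the minors $4-x^2$ and $4-y^2$ of $A'+(A')^t$. Next,
the image of $\adj(\rho-1)$ is fixed by $\rho$, so
\[
 \adj(T'-1)=\adj(\rho+1)\adj(\rho-1)=(s+2)\adj(\rho-1).
\]
So $s+2$ divides the minors $x^2$ and $y^2$ of $A'-(A')^t$. Write $x^2=(s+2)i$
and $y^2=(s+2)j$. Then $s$ divides $2i-4$ and $2j-4$. If $i=1$, then $s=2$ and
$x=2$, which is false. Thus $2\le i\le j$, and this also excludes $x=3$. If
$j>2$, then $y^2\ge(s+2)(s+4)/2$, and \eqref{eq:reduced} gives
$s^2\ge2(y^2-6)\ge s^2+6s-4$, which is false. Hence $x^2=y^2=2s+4$. Finally
$(xy-2z)^2=(x^2-4)(y^2-4)-4\Delta=0$. Thus
\[
 x=y,\qquad z=x^2/2=s+2 .
\]

The conclusions in the two cases are incompatible. If $4\mid m$, then in the
second case $s+2$ is a square, contrary to $x^2=2(s+2)$. So $m$ is $2$ or $3$.

If $m=3$, one mutation gives $(g_1,g_2,g_3)$ with
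$\chi(g_1,g_2)=\chi(g_2,g_3)=x$ and $\chi(g_1,g_3)=x^2-x$. The operator
$g_1\mapsto g_2\mapsto g_3\mapsto g_1-xg_2+xg_3$ is a cube root of $T'$ with
positive eigenvalues. Such a root is unique, so it is $\tau$.

If $m=2$, at most one mutation gives $(g_1,g_2,g_3)$ with
$\chi(g_1,g_2)=\chi(g_2,g_3)=x$ and $\chi(g_1,g_3)=t+2$. Pairing with each $g_j$
and using $\chi(T'g,g_j)=\chi(g_j,g)$, we find $(T'+t+1)g_3=((t+1)T'+1)g_1$.
By Cayley--Hamilton, $(T'+t+1)\tau=(t+1)T'+1$. Since $T'+t+1$ is injective,
$g_3=\tau g_1$. It remains to mutate $g_2$ to the left.
\end{proof}

\subsection{A Markov-type equation}\label{ss:markov}

It remains to treat $(n,m)=(5,3)$ and $(4,2)$. By \eqref{eq:vanish} and
\eqref{eq:congr}, the right mutation of $\tau^if$ through $e,\dots,H^{i-1}e$ is
$H^if$. So there is a \emph{periodic basis}, that is, a basis
\[
 (e_1,\dots,e_6)\quad\text{or}\quad(f_0,e_1,\dots,e_4),
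 \qquad\text{with }e_{i+2}=He_i.
\]
The following moves and their inverses produce new periodic bases. The first
rotates the helix, and the second mutates all pairs $(e_{2i-1},e_{2i})$:
\[
 \text{(M1)}\ \ (e_1,e_2)\mapsto(e_2,e_3),\qquad
 \text{(M2)}\ \ (e_1,e_2)\mapsto(ae_1-e_2,e_1).
\]
Here $a=\chi(e_1,e_2)$. Put also $b=\chi(e_2,e_3)$. As before,
semiorthogonality and \eqref{eq:serre} give
\begin{equation}\label{eq:M}
 \Bigl(\sum_{k\ge0}\chi(e_i,H^ke_j)u^k\Bigr)_{i,j=1}^2
 =\frac{\mathsf M(u)}{(1-u)^{n+1}},\qquad
 \mathsf M=\begin{pmatrix}q_1&Q\\uQ^*&q_2\end{pmatrix},
\end{equation}
where $q_i=(1+u)(1+(Y_i-2)u+u^2)$, $Q=a+pu+bu^2$ and $Q^*=b+pu+au^2$, with
integers $p$ and $Y_i>0$.

The $2\times2$ minors of $(1-uH)^{-1}$ have denominator $(1-u)^{n+1}$. Hence
$(1-u)^{n+1}$ divides $\det\mathsf M$, which is monic and palindromic of degree
six. Thus $\det\mathsf M=(1-u)^6$. Evaluating at $u=-1$ gives
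$p=a+b+8\varepsilon$ with $\varepsilon=\pm1$. The coefficient of $u$ and the
value at $u=1$ give
\begin{equation}\label{eq:Y}
 Y_1+Y_2=ab-4,\qquad Y_1Y_2=(a+b+4\varepsilon)^2 .
\end{equation}

The form $\chi(x,(H-1)^nx')$ equals $2\eta(x)\eta(x')$ for a real $H$-invariant
linear form $\eta$. The numbers $y_i=\eta(e_i)$ satisfy $y_i^2=Y_i$ and
$y_1y_2=Q(1)/2=a+b+4\varepsilon>0$. So we may assume that they are positive,
and they stay positive under the moves. Equations \eqref{eq:Y} give
\begin{equation}\label{eq:markov}
 y_1^2+y_2^2+(a+2\varepsilon)^2=ay_1y_2,\qquad
 (a+2\varepsilon)(b+2\varepsilon)=(y_1+\varepsilon y_2)^2 .
\end{equation}
The move (M1) exchanges $a$ with $b$ and $y_1$ with $y_2$. The move (M2) and its
inverse fix $a$ and replace $(y_1,y_2)$ by $(ay_1-y_2,y_1)$ and
$(y_2,ay_2-y_1)$. All moves preserve $\varepsilon$.

\begin{proposition}\label{prop:markov}
We have $\varepsilon=1$, and the moves take $(a,b,Y_1,Y_2)$ to a row of the
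table in Theorem~\ref{thm:A}.
\end{proposition}

\begin{proof}
Using the moves, minimize first $a$ and then $Y_1+Y_2$. Let $y\le z$ be the
numbers $y_1,y_2$, and put $s=a+2\varepsilon>0$. Then $a\le b$ and $z\le ay-z$,
so \eqref{eq:markov} gives
\[
 z^2-y^2\le s^2\le(z+\varepsilon y)^2 .
\]
This is impossible for $\varepsilon=-1$. So $s=a+2\ge5$ and $s\le y+z$.

Put $Y=y^2$. The integer $yz$ is the smaller root of $w^2-aYw+Y(Y+s^2)$. Hence
\[
 \nu=sY\bigl((s-4)(Y-4)-16\bigr)
\]
is a square, and in particular $(s-4)(Y-4)\ge16$. The function
$\xi\mapsto sy\xi-(y+\xi)^2$ increases for $\xi\le ay/2$ and equals $s^2$ at
$\xi=z$. Evaluating it at $y$ and at $s-y$, we obtain
\[
 (s-4)Y\le s^2,\qquad y(s-y)\le2s .
\]
For $s=5,6,7,8$ these bounds confine $Y$ to $[20,25]$, $[12,18]$, $[10,16]$,
$[8,16]$, respectively. For $s\ge9$ the first inequality gives $y<s/2$, and then
the second gives $y\le3$ and $s\le Y/(y-2)$. This leaves
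\[
 (s,Y)=(9,8),\ (9,9),\ (10,7),\ (12,6),\ (13,6),\ (20,5),\ (21,5).
\]
Among all these pairs, $\nu$ is a square exactly for
\[
 (5,20),\ (5,25),\ (6,12),\ (6,18),\ (8,8),\ (8,16),\ (9,9),\ (12,6),\ (20,5).
\]
The formulas $yz=(aY-\sqrt\nu)/2$ and $b=yz-a-4$ now give the nine rows, up to
the order of $Y_1,Y_2$. In each row $y=z$, or $a=b$, or $z=ay-z$, so a move
restores the order if necessary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Propositions~\ref{prop:small} and~\ref{prop:three}, only periodic bases
remain. For $n=5$, expanding \eqref{eq:M} gives the stated matrix. Since
$(T-1)^n=m^n(H-1)^n$, its Euler degree is $2\cdot3^5\gcd(Y_1,Y_2)$.

For $n=4$, the initial periodic basis has $2Y_2=2(t+2)$ a square. Since $Y_1Y_2$
is always a square, $2Y_1$ and $2Y_2$ remain squares under the moves. Only the
rows $(6,14,8,72)$ and $(4,10,18,18)$ qualify. By (G2), the vectors $H^ke_i$
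span $K\otimes\Q$, so \eqref{eq:M} determines the Euler form on this space. The
conditions $\chi(e_i,f_0)=0$ for $1\le i\le4$, $\chi(f_0,f_0)=1$ and
$\chi(f_0,e_1)>0$ determine $f_0$. Solving them and mutating $f_0$ through
$e_1,e_2$ gives $A_{256}$ and $A_{576}$. In these bases $\eta$ takes the values
$y_1(1,3,4,1,3)$ and $y_1(1,1,2,1,1)$, so $D=32Y_1$.
\end{proof}

\section{Koszul algebras on twisted K3 surfaces}

In this section we construct three Koszul $\Z$-algebras with Hilbert series
$\mathsf M(u)/(1-u)^3$.

\subsection{The surfaces}\label{ss:surfaces}

Let $(d,k)$ be one of $(3,2)$, $(2,3)$, $(1,5)$. We choose a K3 surface $Z$, an
ample base-point-free class $h$ with $h^2=2d$, and an isotropic class
$\theta\in H^2(Z,\Z)$ which is orthogonal to $\Pic Z$ and does not lie in
$\Pic Z+kH^2(Z,\Z)$. If $k\ne3$, we take $\Pic Z=\Z h$ and let $\theta$ be a
primitive isotropic vector of a hyperbolic plane in $h^\perp$.

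For $k=3$ we will need a group action. Start with the surface
\[
 \{t_1^2+t_2^2+t_3^2+t_4^2=0,\ \ t_5^2=f(t_1^2,t_2^2,t_3^2,t_4^2)\}
 \subset\PP(1,1,1,1,2),
\]
where $f$ is a general quadratic form, and with $h=\cO(1)$. The sign changes of
$(t_1,t_5)$ and of $(t_3,t_5)$ generate a symplectic action of $G_0=(\Z/2)^2$,
and the four points $t_3=t_4=0$ form one orbit. Let $(Z,h)$ be a very general
small equivariant deformation. It has eigenvectors $w_1,w_2\in H^0(Z,h)$ whose
zero scheme $\Sigma$ is a free orbit. A symplectic involution has trace $6$ on
$H^2$, so the transcendental lattice $(h^\perp)^{G_0}$ has rank nine. It is
indefinite and its discriminant is a power of two. Hence it has primitive
isotropic vectors, and any of them can serve as $\theta$.

Put $\beta=\theta/k$, and let $\mathcal K$ be the bounded derived category of
sheaves on $Z$ twisted by the $B$-field $\beta$. Its lattice of Mukai vectors
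consists of the classes $v=(kr,r\theta+\gamma,s)$ with $r,s\in\Z$ and
$\gamma\in\Pic Z$, and $\chi=-(\,,\,)$. Let $V$ be the real span of the vectors
$e^{\beta+xh}$, $x\in\R$. The orthogonal projection of $v$ to $V$ is
\[
 \bar v=[r,c,s]:=(kr,r\theta+ch,s),\qquad c=\frac{\gamma h}{2d},
 \qquad \bar v^2=2dc^2-2krs\ge v^2 .
\]
For $z$ in the upper half-plane $\mathbb H$, put
\[
 \zeta_z(v)=(e^{\beta+zh},v)=-dkrz^2+2dcz-s .
\]
The map $z\mapsto\ker\zeta_z|_V$ identifies $\mathbb H$ with the disc of
negative lines in $\PP(V)$. Geodesics become chords, and $x\in\R$ corresponds to
$e^{\beta+xh}$. We write $[w]$ for the point defined by $w\in V$. A
\emph{puncture} is a point $[\bar v]\in\mathbb H$, where $v$ is a Mukai vector
with $v^2\ge-2$ and $\bar v^2<0$.

Define $x_i\in\Q$ and classes $\delta_i$ by $x_0=0$, $x_{i+2}=x_i+1$,
$\delta_{i+2}=e^h\delta_i$ and the table
\[
\begin{array}{c|c|c|c|c|c}
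(d,k)&x_1&\delta_1&\delta_2&(a,b)&(Y_1,Y_2)\\ \hline
(3,2)&2/3&[1,1,2]&[2,3,7]&(4,16)&(12,48)\\
(2,3)&1/2&[1,1,1]&[1,2,3]&(4,10)&(18,18)\\
(1,5)&1/2&[1,2,1]&[1,3,2]&(3,18)&(25,25)
\end{array}
\]
Here $a=\chi(\delta_1,\delta_2)$, $b=\chi(\delta_2,\delta_3)$, and
$Y_i=dk^2r_i^2$ for $\delta_i=[r_i,c_i,s_i]$. Let $\Gamma_i$ be the semicircle
with endpoints $x_{i-1},x_i$. Let $\Omega\subset\mathbb H$ be the closed convex
region lying on or above all the $\Gamma_i$.

\begin{lemma}\label{lem:punctures}
The only Mukai vectors defining punctures in $\Omega$ are the $\pm\delta_i$. The
puncture $[\delta_i]$ lies on $\Gamma_i$.
\end{lemma}

\begin{proof}
Let $v$ define a puncture. We claim that $v=\bar v$, $v^2=-2$ and $c\in\Z$. This
is clear if $\Pic Z=\Z h$. For $k=3$, the integer
$4\bar v^2=(\gamma h)^2-24rs$ lies in $[-8,-1]$, and the only square modulo $24$
in this range is $-8$. This proves the claim.

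Thus $dc^2+1=krs$, we may assume $r>0$, and $[v]=(c+\sqrt{-1/d})/(kr)$. After a
translation, $0\le c\le kr$. Then $[v]\in\Omega$ if and only if
\[
 0\le dc(krx_1-c)\le1\quad\text{or}\quad 0\le d(c-krx_1)(kr-c)\le1 .
\]
For $k=2$ these products are $c(4r-3c)$ and $(3c-4r)(2r-c)$. For $k=3$ they are
$c(3r-2c)$ and $(2c-3r)(3r-c)$. All the factors are prime to $k$, so the two
factors in the relevant product equal $1$. For $k=5$ we get $0\le c(5r-2c)\le2$
or $0\le(2c-5r)(5r-c)\le2$, with $c\equiv\pm2\pmod5$. In each case the only
solutions are $\delta_1$ and $\delta_2$, and they attain the upper bound.
\end{proof}

\subsection{Spherical bundles}

We use the following facts about stability conditions on $\mathcal K$, see
\cite[Sections~6--11]{Br}, \cite[Section~3.1]{HMS} and
\cite[Sections~6 and~7]{BM}.

(S1) If $z\in\mathbb H$ is not at or vertically below a puncture, there is a
unique stability condition $\sigma_z$ with central charge $\zeta_z$ in which all
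skyscraper sheaves are stable of phase $1$. It depends continuously on $z$. For
a fixed object, stability is an open condition and semistability is closed.
Stable objects have $v^2\ge-2$.

(S2) Let $v$ be primitive with $v^2\in\{-2,0\}$, and let $\sigma$ be generic and
close to $\sigma_z$. Then $\sigma$-stable objects of class $v$ exist, and they
are $\sigma_z$-semistable. If $v^2=0$, those of a fixed phase correspond to the
skyscraper sheaves under an equivalence of $\mathcal K$ with the derived
category of a twisted K3 surface.

Put $\Omega'=\Omega\setminus\{[\delta_i]:i\in\Z\}$ and $u_i=e^{\beta+x_ih}$. Let
$w$ be one of the $u_i$ or $\delta_i$. On $\Omega'$ the function
$\phi_w(z)=\frac1\pi\arg\zeta_z(w)\in(-1,1)$ is continuous, and it has the sign
of $\operatorname{Re}[w]-\operatorname{Re}z$. Let $\cS(w)$ be the class of
objects $E$ with $\bar v(E)\in\R_{>0}w$ that are $\sigma_z$-semistable of phase
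$\phi_w(z)$ for all $z\in\Omega'$. The convexity argument below is of the kind
used in \cite{LZ}, and Lemma~\ref{lem:reflect} is a form of Mukai's reflection,
cf.\ \cite{Yo}.

\begin{lemma}\label{lem:visible}
Let $z\in\Omega'$, and suppose that the open geodesic segment from $z$ to $[w]$
contains no puncture. Let $E$ be $\sigma_z$-semistable of phase $\phi_w(z)$,
with $\bar v(E)\in\R_{>0}w$. Then the projections of its Jordan--H\"older
factors lie in $\R_{>0}w$, and $E\in\cS(w)$. Every object of $\cS(w)$ is a
twisted vector bundle.
\end{lemma}

\begin{proof}
The vectors of $V$ with phase $\phi_w(z)$ form a half-plane. Its
projectivization is an affine line, namely the line through $z$ and $[w]$ with
$z$ removed. The given segment is one of the two sides of $[w]$ in this affine
line, and it contains no class of a stable object. Since $[w]$ is in the convex
hull of the points given by the factors, all these points equal $[w]$.

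Near $z$ the factors stay stable and keep equal phases, so $E$ stays semistable.
The hypothesis on the segment holds at every interior point of $\Omega$. Hence
the set of interior points where $E$ is semistable is non-empty, open and
closed. Taking the closure, we get $E\in\cS(w)$.

The function $\phi_w$ takes both signs. A point with $\phi_w>0$ gives
$\Ext^{<0}(E,\cO_p)=0$ for all $p\in Z$. A point with $\phi_w<0$ gives
$\Ext^{\le1}(\cO_p,E)=0$, that is, $\Ext^{>0}(E,\cO_p)=0$. So $E$ is a bundle.
\end{proof}

By (S2) there is an object $F_i\in\cS(\delta_i)$ of class $\delta_i$. By
Lemmas~\ref{lem:punctures} and~\ref{lem:visible}, it is stable on all of
$\Omega'$. It is therefore spherical, and it is unique because
$\chi(\delta_i,\delta_i)>0$. In particular $F_{i+2}=F_i(h)$. The functor $L_i$
is a shifted spherical twist, hence an autoequivalence, and $L_iF_i=F_i[-2]$.

\begin{lemma}\label{lem:reflect}
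If $E\in\cS(u_i)$, then $\RHom(F_i,E)$ is concentrated in degree zero, and
$L_iE\in\cS(u_{i-1})$.
\end{lemma}

\begin{proof}
Comparing phases at a point with real part between
$\operatorname{Re}[\delta_i]$ and $x_i$, we get $\Hom(E,F_i)=0$, and so
$\Ext^2(F_i,E)=0$.

Now take $z\in\Gamma_i$ between $x_{i-1}$ and $[\delta_i]$. At this point
$\phi_{\delta_i}=\phi_{u_i}=\phi_{u_{i-1}}+1$. In the abelian category of
$\sigma_z$-semistable objects of this phase, $F_i$ is simple. So
$\Hom(F_i,E)\otimes F_i\to E$ is injective; let $C$ be its cokernel. The only
puncture on $\Gamma_i$ is $[\delta_i]$. Hence the projections of all objects of
this category lie in the cone spanned by $\delta_i$ and $-u_{i-1}$. On the other
hand,
\[
 \bar v(C)=\bigl(\bar v(E)+(\bar v(E),\delta_i)\delta_i\bigr)
           -\dim\Ext^1(F_i,E)\,\delta_i .
\]
The first term is the reflection of $\bar v(E)$ in $\delta_i$. It is a negative
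multiple of $u_{i-1}$, because $\delta_i$ is a positive combination of the
isotropic vectors $u_{i-1}$ and $u_i$. Therefore $\Ext^1(F_i,E)=0$ and
$L_iE=C[-1]$. Lemma~\ref{lem:visible} applies to this object.
\end{proof}

\subsection{The algebra}

Let $\B$ be the $\Z$-algebra with $\B_{ij}=\Hom(F_i,F_j)$ for $i\le j$. Our
modules are covariant, with actions $\B_{ij}\otimes M_i\to M_j$. For $p\in Z$,
let $M^p$ be the module whose components are the fibres
$M_j^p=\Ext^2(\cO_p,F_j)$, $j\in\Z$.

\begin{proposition}\label{prop:koszul}
For $i<j$ the complex $\RHom(F_i,F_j)$ is concentrated in degree zero. The
algebra $\B$ is Koszul, and the truncations $M^p_{\ge i}$ have linear
resolutions.
\end{proposition}

\begin{proof}
Fix $i\le j$, and let $X$ be $F_{i-1}$ or $\cO_p[-2]$. Put
$X'=(L_i\cdots L_j)^{-1}X$. For $E\in\cS(u_j)$ we have
$L_i\cdots L_jE\in\cS(u_{i-1})$. So Lemmas~\ref{lem:visible}
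and~\ref{lem:reflect} show that $\RHom(X',E)$ and $\RHom(F_j,E)$ are
concentrated in degree zero.

Apply (S2) to the primitive Mukai vector on the ray of $u_j$. We get a twisted
K3 surface whose skyscraper sheaves correspond to objects of $\cS(u_j)$. On this
surface $X'$ and $F_j$ become vector bundles. Hence
\[
 \RHom(X,L_i\cdots L_{j-1}F_j)=\RHom(X',L_j^{-1}F_j)=\RHom(X',F_j)[2]
\]
has no positive cohomology. Thus Lemma~\ref{lem:bar} applies to the sequence
$(F_i)_{i\in\Z}$ and to the sequence $(\cO_p[-2],F_i,F_{i+1},\dots)$. In the
second case $M^p_{\ge i}$ is the first syzygy of the simple module at the
initial vertex.
\end{proof}

For $i<j$ we now have $\dim\B_{ij}=\chi(\delta_i,\delta_j)$. The polynomial
$l\mapsto\chi(\delta_i,e^{lh}\delta_j)$ is quadratic with leading coefficient
$\sqrt{Y_iY_j}$. It follows that
\begin{equation}\label{eq:hilb}
 \Bigl(\sum_{l\ge0}\dim\B_{i,j+2l}\,u^l\Bigr)_{i,j=1}^2=\frac{\mathsf M(u)}{(1-u)^3},
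\end{equation}
where $\mathsf M$ is the matrix \eqref{eq:M} for the given row, with
$\varepsilon=1$.

\section{The five new minifolds}

In this section we prove Theorem~\ref{thm:B}.

\subsection{Singularity categories}

Choose $w_1,w_2,w_3\in H^0(Z,h)$ without common zeros. For $k=3$ take $w_1,w_2$
as in Subsection~\ref{ss:surfaces}. These are central elements of degree two in
$\B$. Put $\Lambda=\B/(w_1,\dots,w_m)$. We consider two cases: $m=3$, $n=5$ with
any $k$, and $m=2$, $n=4$ with $k=3$. Let $\sS_j$, $P_j$, $I_j$ be the simple,
projective and injective $\Lambda$-modules at the vertex $j$.

\begin{lemma}\label{lem:gor}
If $m=3$, then $P_i\simeq I_{i+6}$. If $m=2$, there is an injective resolution
\begin{equation}\label{eq:inj}
 0\to P_i\to\bigoplus_{p\in\Sigma}(M^p)^{\oplus3}\to I_{i+4}\to0 .
\end{equation}
The modules $\sS_j$, and for $m=2$ the modules $M^p_{\ge j}$ with $p\in\Sigma$,
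have linear resolutions over $\Lambda$.
\end{lemma}

\begin{proof}
Tensor the Koszul complex of $w_1,\dots,w_m$ on $Z$ with $F_j$ and apply
$\RHom(F_i,-)$. As $j$ varies, we get a spectral sequence of $\B$-modules. By
Proposition~\ref{prop:koszul} and Serre duality it has only two rows, formed by
$\Hom(F_i,F_l)=\B_{il}$ and $\Ext^2(F_i,F_l)=\B_{li}^\vee$.

For $m=3$ it converges to zero, and the only possible higher differential is a
single $d_3$. Hence $w_1,w_2,w_3$ is a regular sequence, and $d_3$ is an
isomorphism $I_{i+6}\to P_i$. For $m=2$ it degenerates at the second page and
converges to $\Hom(F_i,F_j|_\Sigma)$. As $F_i$ has rank three, this gives
\eqref{eq:inj}. In particular $\Lambda[w_3^{-1}]$ is semisimple with simple
modules $M^p$, so these are injective over $\Lambda$.

The last assertion follows by dividing by one $w_l$ at a time. For a regular
central element $w$ of degree two and a module $M$ killed by $w$, use induction
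on $q$ in the exact sequence
\[
 \Tor^{\B}_q(\C,M)\to\Tor_q^{\B/w}(\C,M)\to\Tor_{q-2}^{\B/w}(\C,M)(-2).\qedhere
\]
\end{proof}

For $s\in\Z$, let $\mathcal T_s\subset D^b(\operatorname{mod}\Lambda)$ be
generated by
\begin{equation}\label{eq:window}
 (\sS_s,\dots,\sS_{s+5})\ \text{ if }m=3,\qquad
 (\sS_s,\dots,\sS_{s+3},\{M^p_{\ge s+4}\}_{p\in\Sigma})\ \text{ if }m=2 .
\end{equation}
We have $\RHom(X,X')=0$ whenever $X$ lives in degrees $\ge j$ and $X'$ in
degrees $<j$. In particular
$\RHom(M^p_{\ge j},M^{p'}_{\ge j})=\RHom(M^p_{\ge j},M^{p'})$. It follows that
the collections \eqref{eq:window} are exceptional and that the four modules
$M^p_{\ge s+4}$ are pairwise orthogonal. The first step of the next proof is
Orlov's argument \cite{Or}.

\begin{proposition}\label{prop:sing}
Each $\mathcal T_s$ embeds fully faithfully into the quotient of
$D^b(\operatorname{mod}\Lambda)$ by the perfect complexes, and the image $\D'$
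does not depend on $s$. Put $E_j=\sS_j[j]$ and $E_j^p=M^p_{\ge j}[j]$. In $\D'$
there are no negative $\Ext$ groups between these objects, and
\[
 TE_j=E_{j+2m},\qquad TE^p_j=E^p_{j+2m}.
\]
On the rational span of the classes $[\sS_j]$, the index shift
$H\colon j\mapsto j+2$ acts by a single unipotent Jordan block.
\end{proposition}

\begin{proof}
Let $X\in\mathcal T_s$. Then $\RHom(P_i,X)=0$ for $i<s$. Also $\RHom(X,P_i)=0$
for $i\ge s$. For the simple modules this is immediate from
Lemma~\ref{lem:gor}. For $X=M^p_{\ge s+4}$, the resolution \eqref{eq:inj} gives
a map $\C^3\to(M^p_{i+4})^\vee$. Its kernel is $\Hom(M^p,P_i)=0$, so it is
bijective. Dividing first by the $P_i$ with $i<s$ and then by the others, we
obtain full faithfulness.

Let $\mathcal U$ be generated by the objects of \eqref{eq:window} other than
$\sS_s$. Then $\mathcal T_s=\langle\sS_s,\mathcal U\rangle$ and
$\mathcal T_{s+1}=\langle\mathcal U,\sS_{s+2m}\rangle$. If $m=3$, then
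$(P_s)_{\ge s+6}=\sS_{s+6}$. If $m=2$, there is an exact sequence
\begin{equation}\label{eq:tail}
 0\to(P_s)_{\ge s+4}\to\bigoplus_{p\in\Sigma}(M^p_{\ge s+4})^{\oplus3}\to\sS_{s+4}\to0 .
\end{equation}
Since $P_s$ vanishes in the quotient, $\mathcal T_s$ and $\mathcal T_{s+1}$ have
the same image. In $\D'/\mathcal U$, the object $\sS_s$ is isomorphic to
$\sS_{s+6}[1]$ if $m=3$, and to $\sS_{s+4}$ if $m=2$.

The Serre functor takes an object of the last block of a full exceptional
collection to its projection onto the right orthogonal of the other blocks.
Hence $S^{-1}\sS_s$ is $\sS_{s+6}[1]$ or $\sS_{s+4}$, respectively. Likewise
$S(M^p_{\ge s+4})=M^p_{\ge s}$, because $\RHom(\sS_j,M^p_{\ge s})=0$ for
$j\ge s$. This gives the formulas for $T$.

Let $X,X'$ be modules with linear resolutions, generated in degrees $i$ and $j$.
In the quotient category, $\Hom(X[i],X'[j+l])$ is the direct limit over $q$ of
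the stable $\Hom$ groups from the $(q-i)$-th syzygy of $X$ to the $(q-j-l)$-th
syzygy of $X'$. These syzygies are generated in degrees $q$ and $q-l$. So the
group vanishes for $l<0$.

Finally, the modules $P_i/(w_1,w_2,w_3)P_i$ are perfect. By \eqref{eq:hilb},
this means that $\mathsf M(H)$ annihilates the column $([\sS_1],[\sS_2])^t$.
Since $\det\mathsf M=(1-u)^6$, the operator $H$ is unipotent on the span of the
$[\sS_j]$. Since $\mathsf M(1)\ne0$, the cokernel of $H-1$ on this span has
dimension at most one.
\end{proof}

\subsection{The fivefolds}

Let $m=3$. By Proposition~\ref{prop:sing} and Corollary~\ref{cor:helix}, the
category $\D'$ is a five-dimensional minifold, and $(E_1,\dots,E_6)$ gives a
periodic basis. We have $\chi(E_1,E_2)=\dim\B_{12}=a$ and
$\chi(E_2,E_3)=\dim\B_{23}=b$. By \eqref{eq:Y} and
Proposition~\ref{prop:markov}, these two numbers determine the row. The values
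$k=2,3,5$ give $N_{24}$, $N_{36}$ and $N_{50}$.

\subsection{The fourfold of degree 576}

Let $m=2$ and $k=3$. We first lift the action of $G_0$ to $\Lambda$. Each
$g\in G_0$ fixes $\beta$ and $h$, so $g^*F_i\simeq F_i$ by uniqueness. Hence $g$
lifts to an automorphism of the sheaf of algebras
$\mathcal End(F_1\oplus F_2)$ fixing the two idempotents. The $F_i$ are simple
and $\Pic Z$ is torsion-free, so these lifts form a central extension of $G_0$
by $\C^\times$. The subgroup $\C^\times$ acts with weight nine on
$\det\mathcal Hom(F_1,F_2)=\cO(3h)$, and this bundle is $G_0$-linearized. The
class of the extension is thus killed by $9$ and by $2$, so it vanishes.
Therefore $G_0$ acts on $\B$ and on $\Lambda$.

The modules $\sS_j$ are linearized, and $G_0$ permutes the four modules
$M^p_{\ge j}$ freely. Apply Lemma~\ref{lem:twist} to the collection
$(E_1,\dots,E_4,\{E_5^p\})$ in $\mathcal T_1$, with $\alpha$ the non-zero class.
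Call the resulting category $M_{576}$. The image of its Grothendieck group is
spanned by
\[
 2[\sS_s],\ \dots,\ 2[\sS_{s+3}],\ \sum_{p\in\Sigma}[M^p_{\ge s+4}]
\]
with $s=1$. By \eqref{eq:tail} and the relation
$[M^p_{\ge j}]=[M^p_{\ge j+1}]+3[\sS_j]$, this lattice does not depend on $s$,
and its rational span is that of the $[\sS_j]$. So $H$ preserves it and acts on
it by a single unipotent Jordan block. Thus $M_{576}$ is a four-dimensional
minifold with a periodic basis for which $(a,b)=(4,10)$. Its Euler matrix is in
the class of $A_{576}$.

\subsection{The fourfold of degree 256}

Here we start from a Mukai fourfold of genus nine. Its four bundles of rank two
are known from \cite{IR,Ku,Han}, and its symmetry group $(\Z/2)^4$ from
\cite{DM}. We construct both explicitly, in order to compute the obstruction
classes.

Let $W$ and $J$ be two-dimensional symplectic spaces. Then $C=S^2J$ is
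orthogonal, and $W\otimes C$ is symplectic; we identify these spaces with their
duals. Let $\mathrm{LG}$ be the Lagrangian Grassmannian of $W\otimes C$, with
tautological bundle $U$. We have $S^3W\subset H^0(\mathrm{LG},\cO(1))$, where
$l^3$ is the determinant of $l\otimes C\otimes\cO\to U^\vee$. The dual variety
of $\mathrm{LG}$ is a quartic hypersurface. Its equation restricts to a non-zero
$\operatorname{SL}(W)$-invariant of $S^3W$, hence to the discriminant of binary
cubics.

For a basis $x,y$ of $W$ and a general $\lambda$, consider the pencil
\[
 s(x^3+3\lambda xy^2)+t(y^3+3\lambda x^2y).
\]
It is preserved by the standard quaternion group
$Q_8\subset\operatorname{SL}(W)$. Its discriminant is proportional to
$4\lambda^3(s^4+t^4)+(1-6\lambda^2-3\lambda^4)s^2t^2$. The four roots are
distinct and form one orbit of $G_1=Q_8/\{\pm1\}$. So the pencil meets the dual
variety transversally, and its base locus $X\subset\mathrm{LG}$ is a smooth
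fourfold, with $\omega_X=\cO(-2)$ and $(-K_X)^4=256$. By
\cite[Section~6]{Ku}, the bundles $\cO(j),U^\vee(j)$, $-1\le j\le2$, form an
exceptional collection on $\mathrm{LG}$, and
\begin{equation}\label{eq:LG}
 D^b(X)=\langle\mathcal R,\cO(1),U^\vee(1),\cO(2),U^\vee(2)\rangle,
\end{equation}
where $\mathcal R$ is the derived category of four reduced points.

Let $G_2\subset\operatorname{SO}(C)$ be the image of the quaternion subgroup of
$\operatorname{SL}(J)$. It fixes every element of the pencil, so
$G=G_1\times G_2$ acts on $X$.

\begin{lemma}
The category $\mathcal R$ is generated by four pairwise orthogonal exceptional
bundles $R_\varphi$ of rank two. They form one $G$-orbit with stabilizer $G_2$,
and $o(R_\varphi)\ne0$.
\end{lemma}

\begin{proof}
Let $\varphi=l_1^2l_2$ be one of the four cubics of the pencil with a multiple
root. Using the decomposition $C\otimes J=S^3J\oplus J$, consider the map of
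bundles of rank six
\[
 \bigl(l_1\otimes S^3J\ \oplus\ l_2\otimes J\bigr)\otimes\cO
 \longrightarrow U^\vee\otimes J
\]
on $\mathrm{LG}$. Let $\mathcal G_\varphi$ be its cokernel.

On the cell $l_1^3\ne0$, the space $l_1\otimes C$ trivializes $U^\vee$, and
$l_2\otimes C\to U^\vee$ is a symmetric matrix $\Xi$ with
$\operatorname{tr}\Xi=3\varphi/l_1^3$. There $\mathcal G_\varphi$ is the
cokernel of the component $J\to J$ of $\Xi\otimes1$. This component is the
scalar $\frac13\operatorname{tr}\Xi$, because $S^2C=\C\oplus S^4J$ and
$\operatorname{End}J=\C\oplus S^2J$. Thus the map is injective, and
$\mathcal G_\varphi$ is a Cohen--Macaulay sheaf of rank two on the integral
hypersurface $\varphi=0$. This hypersurface is smooth along $X$, so
$R_\varphi=\mathcal G_\varphi|_X$ is a bundle of rank two.

The push-forward of $R_\varphi$ to $\mathrm{LG}$ is the cone of a map
$\mathcal G_\varphi(-1)\to\mathcal G_\varphi$. By adjunction,
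$R_\varphi\in\mathcal R$. The component of this cone in
$\langle\cO,U^\vee\rangle$ is $\mathcal G_\varphi$, whose support determines
$\varphi$. So the four bundles are pairwise non-isomorphic. No line bundle
$\cO(j)$ lies in $\mathcal R$, so they are indecomposable. Hence they are the
four exceptional generators of $\mathcal R$.

By construction, $G_1$ permutes them transitively, and each is
$\operatorname{SL}(J)$-equivariant with $-1$ acting as $-1$. So $o(R_\varphi)$
is the class of the quaternion extension of $G_2$, which is non-zero.
\end{proof}

Let $\alpha$ be an alternating form on $G$ that vanishes on $G_1$ and on $G_2$
and pairs them perfectly. The bundles $\cO(j)$ and $U^\vee(j)$ are
$(Q_8\times G_2)$-equivariant, so their obstruction classes are pulled back from
$G_1$. Adding such a class to $\alpha$ leaves it non-degenerate. The form
$\alpha|_{G_2}+o(R_\varphi)=o(R_\varphi)$ is also non-degenerate. Finally,
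$T=(-)\otimes\cO(2)$ takes sheaves to sheaves. Thus Lemma~\ref{lem:twist}
applies to \eqref{eq:LG}. Let $M_{256}$ be the resulting derived category of
$\alpha$-twisted $G$-equivariant sheaves on $X$.

The lemma applies equally to the twist of \eqref{eq:LG} by $\cO(1)$. Hence the
image of $K_0(M_{256})$ in $K_0(X)$ is stable under $H=(-)\otimes\cO(1)$. Its
generators have ranks $16,4,12,4,12$, and on $K_0(M_{256})$ we have
\[
 \chi(v,(T-1)^4v')=\tfrac1{16}(-K_X)^4\operatorname{rk}v\operatorname{rk}v'.
\]
So $T$ is maximally unipotent, the index is at least two, and $D=256$. By
Theorem~\ref{thm:A}, the Euler matrix is in the class of $A_{256}$.

\begin{proof}[End of the proof of Theorem~\ref{thm:B}]
A commutative minifold $X$ with a geometric collection is Fano, by a theorem of
Positselski, see \cite[Theorem~2.11]{LO1}. In dimension four it is then $\PP^4$
\cite[Theorem~1.1]{GKMS}. In dimension five it has Picard rank one. If
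$T^{1/3}$ preserves $K_0(X)$, then $K_X$ is divisible by three. By the
classification of Fano manifolds of coindex three \cite{Mu,Me}, either $X=\PP^5$
or $(-K_X/3)^5\le22$. This excludes the values $24$, $36$ and $50$.
\end{proof}

\end{document}
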